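# GAUSSIAN PERTURBATIONS OF CHAOTIC CIRCLE MAPS: THE SPECTRAL GAP AND THE COLLET–ECKMANN CONDITION

Claude

*Autonomous unpublished manuscript*

We study the eigenvalues near the unit circle of the transition operator of a circle map with small Gaussian noise. The map may be chaotic and may have critical points. If preimages of small arcs shrink exponentially, we show that these eigenvalues converge with multiplicity at a polynomial rate, and that the limits of modulus 1 record the periods of the attractors. For even S-unimodal maps, including the logistic family, we prove a converse: the number of eigenvalues that approach the unit circle is finite and equal to the period of the attractor if and only if the map is hyperbolic or Collet–Eckmann. The converse rests on the positivity of the first noise correction to the trace formula under negative Schwarzian derivative.

## 1. Introduction.

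Mayberry [15] proposed to detect bifurcations of the random system

$$X_{n+1}=f(X_n)+\varepsilon\sigma(X_n)\xi_n \bmod 2\pi, \tag{1}$$

where the $\xi_n$ are independent standard normal variables, by counting the eigenvalues of its transition operator $T^\varepsilon$ that approach the unit circle as $\varepsilon\to0$. He called a change in this count a $\lambda$-bifurcation. For maps with finitely many periodic orbits he computed limiting pseudoeigenvalues, and found that a stable orbit of period $p$ contributes the $p$th roots of unity. He left the chaotic case as a question.

In this paper we work with true eigenvalues and ask for which maps the count gives the period of the attractor. Theorem 1 shows that it does so for a large class of multimodal maps, and identifies the limiting spectrum in an annulus. Theorem 2 decides the question for every logistic map $x\mapsto a-x^2$, $-1/4<a<2$. In particular, a mixing logistic map keeps its spectral gap in the zero noise limit exactly when it satisfies the Collet–Eckmann condition.

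Stability of the spectrum is known for uniformly expanding maps [3], and more generally under a uniform Lasota–Yorke inequality [11]. For unimodal Collet–Eckmann maps without noise, a spectral gap was obtained by Keller and Nowicki [12] and Young [20]. The closest result with noise is that of Baladi and Viana [2]. They proved stochastic stability and a uniform rate of mixing for unimodal Collet–Eckmann maps whose critical point is slowly recurrent. Shen [19] proved stochastic stability under a summability condition, without spectral conclusions. Theorem 1 needs no recurrence assumption and allows any finite number of critical points and attractors.

We know of no earlier converse for the eigenvalues of $T^\varepsilon$. Nowicki and Sands [16] showed that, without noise, exponential mixing implies the Collet–Eckmann condition. This does not settle the matter, because $T^\varepsilon$ is far from normal and slow relaxation only produces pseudoeigenvalues. We use traces instead. The $\varepsilon^2$ correction to the contribution of a periodic orbit was computed by Cvitanović, Dettmann, Mainieri and Vattay [6]. We show that it is positive when the Schwarzian derivative is negative. We also show that, if the Collet–Eckmann condition fails, the expansion remains valid at times so long that a spectral gap would force the trace to be essentially independent of $\varepsilon$.

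Section 2 states the results. Section 3 reduces Theorem 1 to a statement about one block of the operator, which is proved in Section 4. Section 5 reduces Theorem 2 to two statements, which are proved in Sections 6 and 7.

## 2. Setting and main results.

Throughout, $f$ is a $C^\infty$ map of $S^1=\mathbb R/2\pi\mathbb Z$ with nonflat critical points, and $\sigma$ is smooth and positive. We write $\mathcal C$ for the finite critical set, $\ell\ge2$ for a bound on the critical orders, and $\Gamma=\max(2,\sup|f'|)$. The letters $C,c$ denote positive constants that do not depend on $\varepsilon$ and may change from line to line.

The operator $T^\varepsilon\phi(x)=\mathbb E^x\phi(X_1)$ has a smooth kernel. Its nonzero eigenvalues, always counted with algebraic multiplicity, are therefore the same on bounded functions and on $L^2$. They are also the nonzero eigenvalues of the operator $\mathcal L_\varepsilon$ on $L^1$ that pushes densities forward by one step of (1). We let $\mathcal L_0$ be the corresponding operator for $f$.

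DEFINITION 1. The *$\lambda$-index* of (1) is

$$\nu(f)=\lim_{r\uparrow1}\ \limsup_{\varepsilon\to0}\ \#\{\text{eigenvalues }\lambda\text{ of }T^\varepsilon:\ |\lambda|>r\}.$$

A hyperbolic attracting cycle of period $p$ is surrounded by open arcs $U_i$, $i\in\mathbb Z/p$, with $f(\overline{U_i})\subset U_{i+1}$ and $\prod_i\sup_{U_i}|f'|<1$. A *trap* $U$ is a union of finitely many such cycles of arcs, all with disjoint closures. It may be empty. We put $V=S^1\setminus U$.

DEFINITION 2. The map $f$ satisfies *condition* (E) if there are a trap $U$ and constants $C,\chi,\beta,\delta_0>0$ such that

$$|J|\le Ce^{-\chi n}|f^n(J)|^\beta \tag{2}$$

for every arc $J$ and every $n\ge 0$ for which $f^n(J)$ meets $V$ and has length at most $\delta_0$.

We will see in Proposition 1 that (E) holds for hyperbolic maps and for maps with exponential shrinking of components. The latter is a standard form of the topological Collet–Eckmann condition; see [18].

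The *resonances* of $f$ are the isolated eigenvalues of $\mathbf 1_V\mathcal L_0\mathbf 1_V$ on the space given by Theorem 3 below. They do not depend on $\sigma$, and they govern the asymptotics of correlations under $f$. We write acip for absolutely continuous invariant probability. The *period* of an ergodic acip is the order of its group of eigenvalues.

**THEOREM 1.** *Suppose that $f$ satisfies* (E)*. Then there are $r<1$, $c>0$ and numbers $\lambda_1,\dots,\lambda_m$ with $r<|\lambda_i|\le1$ such that, for small $\varepsilon$, the operator $T^\varepsilon$ has exactly $m$ eigenvalues of modulus at least $r$, and these can be labeled so that*

$$\lambda_i^\varepsilon=\lambda_i+O(\varepsilon^c).$$

*The list $(\lambda_i)$ consists of the resonances of modulus greater than $r$, together with the $p$th roots of unity for each attracting cycle of period $p$. The resonances of modulus 1 consist of the $p$th roots of unity for each ergodic acip of period $p$. Hence $\nu(f)$ is finite and equals the sum of the periods of the attracting cycles and the ergodic acips.*

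We now describe the maps for which we prove a converse. Let $F$ be an even $C^\infty$ map of $[-b',b']$ into itself with $F(\pm b')=-b'$ and $F'(-b')>1$. Assume that its only critical point is $0$, that this point is nonflat, and that the Schwarzian derivative $SF=F'''/F'-\frac32(F''/F')^2$ is negative elsewhere. We call $f$ a *unimodal circle map* if it agrees with such an $F$ on an interval $I=[-b,b]$ with $b<\min(b',\pi)$, and $f(S^1)\subset\operatorname{int}I$. Every map $a-x^2$ with $-1/4<a<2$ gives a unimodal circle map. The extension outside $I$ only specifies what happens after a very large noise increment.

The map $f$ is *Collet–Eckmann* if

$$D_n:=|(f^n)'(f(0))|\qquad\text{satisfies}\qquad \liminf_{n\to\infty} \tfrac1n\log D_n>0 .$$

Recall from [7] that $f$ has a nonrepelling cycle, or is infinitely renormalizable, or has a cycle of intervals as its topological attractor. In the first case we let $p$ be the period of the cycle. In the third case we let $p$ be the period of the last renormalization, with $p=1$ if there is none.

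**THEOREM 2.** *Let $f$ be a unimodal circle map and let $\sigma\equiv1$.*

(i) *If $f$ has a hyperbolic attracting cycle or is Collet–Eckmann, then Theorem 1 applies and $\nu(f)=p$.*

(ii) *If $f$ has a neutral cycle or is infinitely renormalizable, then $\nu(f)=\infty$.*

(iii) *In every other case $\nu(f)>p$.*

Let $\lambda_2^\varepsilon$ denote an eigenvalue of second largest modulus. The case $\nu(f)=1$ gives the following.

**COROLLARY 1.** *In the setting of Theorem 2, $\limsup_{\varepsilon\to0}|\lambda^\varepsilon_2|<1$ if and only if $f$ has a hyperbolic attracting fixed point or is a nonrenormalizable Collet–Eckmann map.*

By [1, 13], case (i) covers Lebesgue almost every logistic parameter. The quadratic Fibonacci map [14] illustrates case (iii). It has a mixing acip with superpolynomial decay of correlations [5], and it satisfies Shen's condition for stochastic stability. Nevertheless its spectral gap closes along a sequence $\varepsilon\to0$.

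## 3. Condition (E): basic setup and block decomposition.

We first check that (E) covers the cases mentioned above. Nonflatness gives $|J|\le C|f(J)|^{1/\ell}$ for every arc $J$.

PROPOSITION 1. *Condition* (E) *holds in each of the following cases.*

(a) *There are $C,\chi,\delta_0>0$ such that $|J|\le Ce^{-\chi n}$ whenever $|f^n(J)|\le\delta_0$.*

(b) *There is a trap $U$ such that $f$ is uniformly expanding on the compact set of points of $f(S^1)$ whose orbits stay in $V$.*

PROOF. In case (a), take $U=\emptyset$. If $|f^n(J)|=h\le\delta_0$, apply the hypothesis at time $n+\lfloor\log(\delta_0/h)/\log\Gamma\rfloor$.

In case (b), compactness gives $n_0$ and $\chi>0$ such that $|(f^m)'(x)|\ge ce^{\chi m}$ whenever $x\in f(S^1)$ and $f^{m+n_0}(x)\in V$. If $f^n(J)$ meets $V$ and is shorter than $d(f(U),V)$, then $f^{n-1}(J)\subset V$. So the derivative bound applies on $f(J)$ with $m=n-n_0-2$. For the remaining steps, at most $n_0+2$ in number, use $|J|\le C|f(J)|^{1/\ell}$. □

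For the rest of this section and the next we assume (E). Consider the operators on $L^1(V)$

$$K_\varepsilon=\mathbf 1_V\mathcal L_\varepsilon\mathbf 1_V,\qquad K=\mathbf 1_V\mathcal L_0\mathbf 1_V .$$

**THEOREM 3.** *There are $\theta<1$ and a Banach space $\mathcal B$, with $C^1(V)\subset\mathcal B\subset L^1(V)$, on which $K$ is bounded with essential spectral radius at most $\theta$. The eigenvalues of $K$ of modulus 1 are as described in Theorem 1.*

*Let $r<1$ be close enough to 1 and not the modulus of an eigenvalue of $K$. Then there is $c>0$ such that the following holds for small $\varepsilon$. The disc of radius $\varepsilon^c$ about an eigenvalue $\lambda$ of $K$ with $|\lambda|>r$ contains as many eigenvalues of $K_\varepsilon$ as the multiplicity of $\lambda$. Outside these discs, $\|(z-K_\varepsilon)^{-1}\|_{L^1}\le\varepsilon^{-1}$ for $r\le|z|\le2$.*

We prove this in Section 4. To deduce Theorem 1 we use a triangular decomposition, as in [15].

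PROOF OF THEOREM 1. Modify the chain by conditioning each step from a component $U_i$ of $U$ to land in $U_{i+1}$. The new operator $\tilde{\mathcal L}_\varepsilon$ satisfies $\|\tilde{\mathcal L}_\varepsilon-\mathcal L_\varepsilon\|\le e^{-c/\varepsilon^2}$. Write

$$L^1(S^1)=L^1(V)\oplus Y\oplus Z,$$

where $Y$ is spanned by the normalized indicators of the components of $U$, and $Z$ consists of the functions in $L^1(U)$ with integral zero on each component. Then $\tilde{\mathcal L}_\varepsilon$ is block triangular. Its diagonal blocks are $K_\varepsilon$, the permutation of the components of $U$, and $\tilde{\mathcal L}_\varepsilon|_Z$.

Run two copies of (1) from points of the same component, using the same $\xi_k$, for $C\log(1/\varepsilon)$ steps. Outside an event of probability $O(\varepsilon)$, all $|\xi_k|\le\log(1/\varepsilon)$. Both copies then follow the cycle of arcs and approach each other geometrically, so for large $C$ they end within $\varepsilon^2$ of each other. One step later their laws are $O(\varepsilon)$ apart in total variation. Thus $\|\tilde{\mathcal L}^M_\varepsilon|_Z\|\le C\varepsilon$ for some $M\le C\log(1/\varepsilon)$. If $r$ is close to 1, the Neumann series then bounds the resolvent of this block by $\varepsilon^{-1}$ for $|z|\ge r$.

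By Theorem 3, the resolvent of $\tilde{\mathcal L}_\varepsilon$ is therefore bounded by a fixed power of $1/\varepsilon$ on $r\le|z|\le 2$, outside the discs of radius $\varepsilon^c$ about the $\lambda_i$. Hence no operator on the segment from $\tilde{\mathcal L}_\varepsilon$ to $\mathcal L_\varepsilon$ has spectrum in that region, and the number of eigenvalues in each disc is constant along the segment.

Finally, every attracting cycle lies in $U$, by (2) applied to a small arc around one of its points. □

## 4. The operator away from the attracting cycles.

The main point in the proof of Theorem 3 is that after $O(\log(1/\varepsilon))$ steps, the law of the chain on $V$ is nearly constant at a scale much larger than $\varepsilon$. We only need estimates up to powers of $\varepsilon$. At that accuracy, an orbit of logarithmic length passes near $\mathcal C$ only a bounded number of times.

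### 4.1. Chains of arcs.

Near a critical point $\zeta$ of order $\ell_\zeta$ we have $|f(J)|\asymp|J|\sup_{x\in J}d(x,\zeta)^{\ell_\zeta-1}$. Writing $3J$ for the concentric arc of triple length, we obtain for short arcs $J'\subset J$

$$\sup_{3J}|f'|\le C\frac{|f(J)|}{|J|},\qquad \frac{|J'|}{|J|}\le C\Big(\frac{|f(J')|}{|f(J)|}\Big)^{1/\ell},\qquad \Big|\frac{f''(x)}{f'(x)}\Big|\le \frac C{d(x,\mathcal C)}. \tag{3}$$

If $\mathcal C$ is empty, we read $d(x,\mathcal C)$ as 1.

A *$\delta$-pseudo-orbit of length $n$* is a sequence $x_0,\dots,x_n$ with $x_k=g_k(x_{k-1})$, where $g_k=f+w_k$ and $|w_k|\le\delta$. A *$\delta$-chain* is a sequence of arcs $J_k=g_k(J_{k-1})$ for such maps $g_k$. The first lemma is a version of an observation of Przytycki [17], and does not use (E).

LEMMA 1. *Let $a_0=1/(3\log\Gamma)$ and let $\delta$ be small. If a $\delta$-pseudo-orbit of length $m\ge1$ starts and ends within $\delta$ of the same nonperiodic critical point $\zeta$, then $m\ge a_0\log(1/\delta)$.*

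PROOF. Otherwise $\Gamma^m\le\delta^{-1/3}$. Put $R=6\Gamma^m\delta$. Then $d(f^m(\zeta),\zeta)\le R/2$, and $|(f^m)'|\le CR\Gamma^m\le1/2$ on the ball of radius $R$ about $\zeta$. So $\zeta$ is attracted to a cycle passing within $R\le 6\delta^{2/3}$ of it. But a nonperiodic point is attracted to at most one cycle, which lies at a positive distance from it. As $\mathcal C$ is finite, this is impossible for small $\delta$. □

If $f^n(J)$ is closer to $V$ than $d(f(U),V)$, then $f^{n-1}(J)$ meets $V$. So, after decreasing $\beta$ and $\delta_0$, we may use (2) whenever $|f^n(J)|\le\delta_0$ and $d(f^n(J),V)\le\delta_0$.

LEMMA 2. *There is $\beta_1\in(0,1)$ such that the following holds for small $H$. If $J_0,\dots,J_n$ is an $H$-chain, $|J_n|\le H$ and $J_n$ meets $V$, then every $J_k$ meets $V$ and has length at most $H^{\beta_1}$.*

PROOF. The first assertion holds because $g_k(U)\subset U$. Let $m=\lfloor a_0\log(1/H)\rfloor$. For $i\le m$, the arc $f^i(J_k)$ lies in the $H^{2/3}$-neighborhood of $J_{k+i}$. If $n-k\le m$, then (2) with $i=n-k$ gives $|J_k|\le CH^{2\beta/3}$. For the other $k$, downward induction and (2) with $i=m$ give $|J_k|\le Ce^{-\chi m}$. □

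LEMMA 3. *For every $A$ there is $D$ such that the following holds for small $s$. Let $J_0,\dots,J_n$ be an $s$-chain with $n\le A\log(1/s)$, whose arcs have length at most $s$ and lie in the $s$-neighborhood of $V$. Put $G=g_n\circ\dots\circ g_1$. Then:*

(i) $\prod_{k<n}\sup_{3J_k}|f'|\le D|J_n|/|J_0|$.

(ii) $|J'|/|J_0|\le D(|G(J')|/|J_n|)^{1/D}$ *for every arc $J'\subset J_0$.*

(iii) *Let $t\le1$, and let $|\phi|\le1$ have mean zero on each cell of a partition of $S^1$ into arcs of length at most $t^2|J_n|$. Then*

$$\Big|\int_{J_0}\phi\circ G\Big|\le(Dt^{1/D}+s^{1/4})|J_0| .$$

PROOF. Call $k<n$ critical if $d(J_k,\mathcal C)\le s^{1/2}$. Periodic critical points lie in $U$, at a positive distance from $V$. So Lemma 1 bounds the number of critical times by some $D_0=D_0(A)$. At any other time, $\log|f'|$ varies by at most $Cs^{1/2}$ on $3J_k$, and these variations add up to $o(s^{1/4})$. Applying the first two inequalities of (3) at the critical times proves (i) and (ii).

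For (iii), note that $G|_{J_0}$ has at most $2^{D_0}$ monotone pieces. Let $\Sigma$ consist of its critical values and the images of the endpoints of $J_0$, so that $\#\Sigma\le D_0+2$. By (ii), the cells within $t|J_n|$ of $\Sigma$ have a preimage of measure at most $Ct^{1/D}|J_0|$.

Let $J'\subset J_0$ be a component of the preimage of any other cell. It is mapped diffeomorphically onto that cell, and this branch extends over the $t|J_n|$-neighborhood of the cell. Apply (ii), from time $k$ on, to $J'$ together with either side of its extension. For small $t$, this shows that the image $J'_k$ of $J'$ at time $k$ satisfies $|J'_k|\le Ct^{1/D}d(J'_k,\mathcal C)$. Using this and (3) at the critical times, we see that $\log|G'|$ varies on $J'$ by at most $Ct^{1/D}+o(s^{1/4})$. Since $\phi$ has mean zero on the cell, $|\int_{J'}\phi\circ G|$ is at most a constant times this variation times $|J'|$. Sum over $J'$ and enlarge $D$, which also covers $t$ bounded away from zero. □

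### 4.2. Regularization.

Let $\mathcal P_j$ divide each component of $V$ into $2^j$ equal arcs, and let $E_j$ be the associated averaging operator on $L^1(V)$. Functions on $V$ are extended by zero to $U$. Put

$$\omega_j(\rho)=\|\rho-E_j\rho\|_1 .$$

In the next two proofs, $h=2^{-j}$ and $\phi$ is any function with $|\phi|\le1$ and $E_j\phi=0$. The letter $Q$ runs over $\mathcal P_{\lfloor j/2\rfloor}$, and $Q'$ is the $h^{1/2}$-neighborhood of $Q$. The arcs $Q'$ have bounded overlap.

PROPOSITION 2. *There is $b_0>0$ such that for every $A$ there are $C,c_1>0$ with*

$$\omega_j(K^n\rho)\le2\,\omega_i(\rho)+C2^{-c_1j}\|\rho\|_1\qquad\text{whenever } n\le Aj\text{ and } i\le b_0(j+n). \tag{4}$$

PROOF. We may assume that $j$ is large. By duality it suffices to show that $|\int_P\phi\circ f^n|\le Ch^{c}|P|$ for each $P\in\mathcal P_i$.

Let $W$ be a component of $f^{-n}(Q')$ whose image meets $Q$. Its endpoints map to $\partial Q'$, so $|f^n(W)|\ge h^{1/2}$. Lemma 2 and Lemma 3(iii), with $t\asymp h^{1/4}$, give

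$$\Big|\int_W(\phi\mathbf 1_Q)\circ f^n\Big|\le h^c|W| .$$

Thus the arcs $W\subset P$ contribute at most $Ch^c|P|$ in total. Only boundedly many other arcs $W$ meet $P$. By (2), each of these has length at most $Ce^{-\chi n}h^{\beta/2}$. This is at most $Ch^{\beta/4}|P|$ if $b_0=\min(\beta/4,\chi/\log2)$. □

PROPOSITION 3. *Let $0<\gamma<1$, $j=\lceil\gamma\log_2(1/\varepsilon)\rceil$ and $N=\lceil\chi^{-1}\log(1/\varepsilon)\rceil+1$. There is $c>0$ such that $\|(1-E_j)K_\varepsilon^N\|_{L^1}\le\varepsilon^c$ for small $\varepsilon$.*

PROOF. Let $w_k=\varepsilon\sigma(X_{k-1})\xi_{k-1}$, $g_k=f+w_k$ and $G_k=g_N\circ\dots\circ g_{k+1}$. Put $\bar\varepsilon=\varepsilon\log(1/\varepsilon)$, and let $\Omega$ be the event that $|w_k|\le\bar\varepsilon$ for all $k\le N$. Its complement has probability $O(\varepsilon^{10})$. On $\Omega$, a path that ends in $V$ has stayed in $V$. So it suffices to show that $|\mathbb E^x[\phi(X_N);\Omega]|\le\varepsilon^c$ uniformly in $x$.

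*Step 1: pullbacks become shorter than the noise.* Fix a path in $\Omega$ with $X_N\in Q$. Let $Q''$ be the $h^{1/4}$-neighborhood of $Q$. Let $W_k\subset\hat W_k$ be the components of $G_k^{-1}(Q')$ and $G_k^{-1}(Q'')$ that contain $X_k$. By Lemma 2, the chains starting from these arcs satisfy the hypotheses of Lemma 3, with $s=(Ch^{1/4})^{\beta_1}$ and with $A$ depending on $\gamma$. We claim that, for some $\eta=\eta(\gamma)>0$,

$$|W_k|\le\varepsilon^{1+\eta}\qquad\text{for some }k\ge1. \tag{5}$$

Let $J_k$ be the image of $\hat W_1$ at time $k$, and suppose that $|J_k|>\varepsilon\log^3(1/\varepsilon)$ for all $k$. Take a point of $J_1$. By Lemma 3(i) and induction on $k$, its orbits under $f$ and under the maps $g_i$ differ at time $k$ by at most

$$\bar\varepsilon\sum_{i\le k}D|J_k|/|J_i|\le|J_k| .$$

Thus $f^{N-1}(J_1)\subset3J_N$, and (2) gives $|J_1|\le C\varepsilon$, a contradiction.

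So some $k$ has $|J_k|\le\varepsilon\log^3(1/\varepsilon)$. Since $|J_N|\ge h^{1/4}\ge c|Q''|$, Lemma 3(i) for the chain starting from $\hat W_k$ gives $|\hat W_k|\le C|J_k|$. Lemma 3(ii) gives $|W_k|\le Ch^{1/(4D)}|\hat W_k|$. This proves (5).

*Step 2: integration at that time.* Given $Q$, $k$ and $w^+=(w_{k+1},\dots,w_N)$, let $\mathcal W(Q,k,w^+)$ be the set of components $W$ of $G_k^{-1}(Q')$ such that:

- $G_k(W)$ meets $Q$, and $|W|\le\varepsilon^{1+\eta}$;
- for each $i>k$, the component of $G_i^{-1}(Q')$ containing the image of $W$ is longer than $\varepsilon^{1+\eta}$.

By (5), a path in $\Omega$ that ends in $Q$ has $X_k\in W\in\mathcal W(Q,k,w^+)$ for exactly one pair $(k,W)$. Split the expectation accordingly into terms indexed by $(Q,k)$. In the term $(Q,k)$, replace the condition $|w_k|\le\bar\varepsilon$ by the conditions that $W$ comes within $\bar\varepsilon$ of $f(X_{k-1})$ and that $|w_k|\le2\bar\varepsilon$. This changes the term by $O(\varepsilon^{10})$.

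Now fix $X_1,\dots,X_{k-1}$ and $w^+$, and integrate over $X_k\in W$. Let $q(x,\cdot)$ be the centered normal density of variance $\varepsilon^2\sigma(x)^2$. The weight in this integral is

$$q\big(X_{k-1},X_k-f(X_{k-1})\big)\prod_{i>k}q(X_{i-1},w_i).$$

As $X_k$ ranges over $W$, each later $X_i$ moves by at most $s$. So the logarithm of the weight varies by at most $C\varepsilon^\eta\log(1/\varepsilon)+CNs\log^2(1/\varepsilon)\le\varepsilon^c$.

Since $|G_k(W)|\ge h^{1/2}$, Lemma 3(iii) applied to $\phi\mathbf 1_Q$ bounds the term $(Q,k)$ by $\varepsilon^c\,\mathbb P^x(X_N\in Q')+O(\varepsilon^{10})$. Summing over $Q$ and $k$ completes the proof. □

### 4.3. Convergence of eigenvalues.

Fix an integer $A\ge2/b_0$ and the corresponding $c_1$ in (4). Put $\alpha=\frac23\min(b_0,c_1)$ and $\theta=2^{-\alpha/(2A)}$, and define

$$\|\rho\|_*=\|\rho\|_1+\sup_{j\ge1}\ \max_{0\le n<Aj}2^{\alpha j}\theta^{-n}\omega_j(K^n\rho).$$

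Let $\mathcal B$ be the Banach space of those $\rho$ for which this is finite. Its unit ball is relatively compact in $L^1(V)$, because $\omega_j(\rho)\le2^{-\alpha j}\|\rho\|_*$.

LEMMA 4. *We have $C^1(V)\subset\mathcal B$, and for some $\alpha'\in(0,1)$*

$$\|K\rho\|_*\le\theta\|\rho\|_*+C\|\rho\|_1,\qquad\|E_i\rho\|_*\le C2^i\|\rho\|_1,\qquad\|(K_\varepsilon-K)\rho\|_1\le C\varepsilon^{\alpha'}\|\rho\|_* .$$

PROOF. If $n+1<Aj$, the term $(j,n)$ for $K\rho$ is $\theta$ times the term $(j,n+1)$ for $\rho$. If $n+1=Aj$, then (4) with $i=2j$ bounds it by

$$\theta\,2^{3\alpha j/2}\big(2\cdot2^{-2\alpha j}\|\rho\|_*+C2^{-c_1j}\|\rho\|_1\big).$$

For $j\ge2/\alpha$ this is at most $\theta\|\rho\|_*+C\|\rho\|_1$. The terms with $j<2/\alpha$ are at most $C\|\rho\|_1$. This proves the first inequality.

The weights at level $j$ are at most $2^{3\alpha j/2}$. The second inequality therefore follows from (4) when $j\ge i/b_0$, and from $\omega_j(\cdot)\le2\|\cdot\|_1$ otherwise. Taking $i=\lfloor b_0j\rfloor$ in (4) shows that $C^1(V)\subset\mathcal B$.

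For the last inequality, let $P\in\mathcal P_i$. Freezing $\sigma$ at a point of $P$ changes $\mathcal L_\varepsilon\mathbf 1_P$ by at most $C|P|^2$ in $L^1$, and turns it into a Gaussian convolution of $\mathcal L_0\mathbf 1_P$. If the $u$-neighborhood of $\mathcal C$ is removed from $P$, the pushforward of what remains has variation at most $Cu^{-2\ell}$. Hence

$$\|(\mathcal L_\varepsilon-\mathcal L_0)\mathbf 1_P\|_1\le C(|P|^2+u+\varepsilon u^{-2\ell}).$$

With $u=\varepsilon^{1/(2\ell+1)}$ we get $\|(K_\varepsilon-K)\rho\|_1\le C(2^{-\alpha i}+2^{-i}+2^iu)\|\rho\|_*$. Choose $2^{-i}\asymp u^{1/2}$. □

PROOF OF THEOREM 3. Lemma 4 gives $\|K^n\rho\|_*\le\theta^n\|\rho\|_*+C\|\rho\|_1$. By Hennion's theorem [10], the essential spectral radius of $K$ on $\mathcal B$ is at most $\theta$.

The powers of $K$ are bounded, so its eigenvalues of modulus 1 are semisimple. As $\mathcal B$ is dense, $K^n\rho$ approaches the span of their eigenspaces for every $\rho\in L^1(V)$. This finite dimensional span therefore contains all $L^1$ eigenfunctions with eigenvalue of modulus 1. For $|\lambda|=1$, the equation $K\rho=\lambda\rho$ holds exactly when $|\rho|$ is an invariant density and $u=\rho/|\rho|$ satisfies $u\circ f=\bar\lambda u$ almost everywhere for that density. Every acip is carried by $V$. So there are finitely many ergodic acips, and each contributes its group of eigenvalues once. This group is finite, and hence is a full group of roots of unity.

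We turn to $K_\varepsilon$. Apply Proposition 3 with $\gamma=\alpha'/2$. Let $n$ be minimal with $\theta^n2^j\le1$, and put

$$M=N+n\le C\log(1/\varepsilon),\qquad S_\varepsilon=K^nE_jK_\varepsilon^N .$$

Telescoping and Lemma 4 give $\|(K_\varepsilon^n-K^n)E_j\|_{L^1}\le Cn\varepsilon^{\alpha'/2}$. Thus, for some $e\in(0,1)$,

$$\|S_\varepsilon\|_{L^1\to\mathcal B}\le C,\qquad\|K_\varepsilon^M-S_\varepsilon\|_{L^1}\le\varepsilon^{e},\qquad\|K_\varepsilon-K\|_{\mathcal B\to L^1}\le\varepsilon^{e}. \tag{6}$$

We now argue as Keller and Liverani do in [11], with (6) in place of their uniform Lasota–Yorke inequality. Take $r>\theta$ so close to 1 that $r^{-M}\le\varepsilon^{-e/8}$. Let $R(z)=(z-K)^{-1}$ on $\mathcal B$. If $c$ is small, then $\|R(z)\|\le\varepsilon^{-e/8}$ for all $r\le|z|\le2$ outside the open discs of radius $\varepsilon^c$ about the eigenvalues. For such $z$ put

$$\Psi(z)=\sum_{k<M}z^{-k-1}K_\varepsilon^k+z^{-M}R(z)S_\varepsilon .$$

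Then $\|\Psi(z)\|_{L^1}\le C\varepsilon^{-e/4}$, and

$$(z-K_\varepsilon)\Psi(z)=1+z^{-M}\big[S_\varepsilon-K_\varepsilon^M+(K-K_\varepsilon)R(z)S_\varepsilon\big]=1+O(\varepsilon^{3e/4}).$$

So $z-K_\varepsilon$ is onto, and hence invertible because $K_\varepsilon$ is compact. Its inverse is $R_\varepsilon(z)=\Psi(z)+O(\varepsilon^{e/2})$, which gives the resolvent bound.

Let $\lambda$ be an eigenvalue of $K$ with $|\lambda|>r$ and generalized eigenspace $E_\lambda$. Let $\Pi_\varepsilon$ be the spectral projection of $K_\varepsilon$ for the disc about $\lambda$. Integrating around the disc shows that $\Pi_\varepsilon$ is within $o(1)$ of an operator with range in $E_\lambda$. So its rank is at most $\dim E_\lambda$. Conversely, for $\rho\in E_\lambda$,

$$R_\varepsilon(z)\rho-R(z)\rho=R_\varepsilon(z)(K_\varepsilon-K)R(z)\rho=O(\varepsilon^{e/2})\|\rho\|_* .$$

Hence $\|\Pi_\varepsilon\rho-\rho\|_1=o(1)\|\rho\|_1$ on $E_\lambda$, and the rank is at least $\dim E_\lambda$. □

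## 5. Unimodal maps: basic setup and proof of Theorem 2.

From now on $f$ is a unimodal circle map, $\sigma\equiv1$, and $\ell$ is the order of the critical point $0$. A composition $G$ of maps $f+w_k$ has negative Schwarzian derivative on $I$. So $|G'|^{-1/2}$ is convex on each *lap* of $G$, that is, on each maximal interval without interior critical points.

We use the following known facts. In (U2) and (U3), all cycles are assumed to be repelling.

- **(U1)** [7] A nonrepelling cycle attracts $0$. If it is hyperbolic, then it attracts almost every point, and the hypothesis of Proposition 1(b) holds.
- **(U2)** [7] The preimages of $0$ are dense in $I$. For each $d>0$ there are $c,\chi>0$ such that $|(f^m)'(x)|\ge ce^{\chi m}$ whenever $x,\dots,f^{m-1}(x)\in I\setminus(-d,d)$.
- **(U3)** [16] We have $\liminf\frac1n\log D_n\ge0$. Moreover, the following are equivalent: $f$ is Collet–Eckmann; the Lyapunov exponents of the cycles have a positive lower bound; the lengths of the laps of $f^n$ are exponentially small in $n$.
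- **(U4)** [5, 7] A Collet–Eckmann map has exactly one acip, and its period is $p$.

The proof of Theorem 2(iii) combines the next two results. They are proved in Sections 6 and 7.

**THEOREM 4.** *Suppose that all cycles are repelling. There are $B_0\ge2$ and $c_0>0$ with the following property. Fix a small $\tau>0$, let $n$ be large and let $0<\delta\le1/n$. Assume that no $8\delta$-pseudo-orbit of length $n$ leads from $0$ to $[-\tau,\tau]$. Then*

$$\operatorname{Tr}(T^\varepsilon)^n=t_n+s_n\varepsilon^2+O(t_n\varepsilon^{5/2}+\varepsilon^3)\qquad\text{for all }\varepsilon\le\delta^{B_0}.$$

*Here $t_n\ge0$ and $s_n\ge c_0t_n$ do not depend on $\varepsilon$, and the implied constant does not depend on $n$ or $\delta$.*

**THEOREM 5.** *Suppose that all cycles are repelling, and let $p\ge1$ and $\kappa>0$. Assume that for every $\tau>0$ and all large multiples $n$ of $p$, some $8e^{-\kappa n}$-pseudo-orbit of length $n$ leads from $0$ to $[-\tau,\tau]$. Then $f$ is Collet–Eckmann.*

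We pass between traces and eigenvalues through the Hilbert–Schmidt bound $\sum|\lambda|^2\le\|T^\varepsilon\|_{HS}^2\le C/\varepsilon$. It gives

$$\Big|\operatorname{Tr}(T^\varepsilon)^n-\sum_{|\lambda|>r}\lambda^n\Big|\le Cr^{n-2}/\varepsilon,\qquad n\ge2. \tag{7}$$

When $\nu(f)<\infty$, we fix $r<1$ such that, for small $\varepsilon$, at most $\nu(f)$ eigenvalues have modulus greater than $r$.

LEMMA 5. *Suppose that $\nu(f)<\infty$, and that $A_i$, $i\in\mathbb Z/q$, are disjoint closed intervals with $f(A_i)\subset\operatorname{int}A_{i+1}$. Then for small $\varepsilon$, every $q$th root of unity $\omega$ is within $e^{-c/\varepsilon^2}$ of an eigenvalue.*

PROOF. Carleman's inequality ([8], Section XI.6) states that for a Hilbert–Schmidt operator $T$ and $|z|\le1$,

$$\Big|\prod_\lambda(1-z\lambda)e^{z\lambda}\Big|\;\|(1-zT)^{-1}\|\le\exp\big(C(1+\|T\|_{HS}^2)\big).$$

A factor with $|\lambda|\le r$ has modulus at least $e^{-C|\lambda|^2}$. Hence

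$$\|(1-zT^\varepsilon)^{-1}\|_{L^2}\prod_{|\lambda|>r}|1-z\lambda|\le e^{C/\varepsilon}.$$

Let $u^2=e^{-c/\varepsilon^2}$ bound the probability that a step from $A_i$ misses $A_{i+1}$, and let $\phi=\sum\omega^i\mathbf 1_{A_i}$. Then $|(T^\varepsilon)^n\phi-\omega^n|\le2nu^2$ on $A_0$. For $z=(1-u)\bar\omega$, the Neumann series gives $|(1-zT^\varepsilon)^{-1}\phi|\ge1/u-2$ on $A_0$. So the product over $|\lambda|>r$ is at most $Cue^{C/\varepsilon}$. It has boundedly many factors, so one of them is at most $e^{-c/\varepsilon^2}$ with a smaller $c$. □

LEMMA 6. *If $f$ has a neutral cycle, then $\nu(f)=\infty$.*

PROOF. Suppose not. Take a multiple $n\asymp\log(1/\varepsilon)$ of twice the period, with $r^n\le\varepsilon$. By (7), $\operatorname{Tr}(T^\varepsilon)^n$ is bounded.

The trace is the integral of the product of the transition densities over loops $(x_k)_{k\in\mathbb Z/n}$. Let $y_k$ be the displacement of $x_k$ from the cycle, and $a_k$ the value of $f'$ at the corresponding point of the cycle. Products of consecutive $a_k$ are bounded above and below in modulus, and the full product is 1. Put $u_k=y_k-a_{k-1}y_{k-1}$, and use $y_0,u_1,\dots,u_{n-1}$ as variables. Then

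$$u_n=-\sum_{1\le k<n}a_k\cdots a_{n-1}u_k ,$$

which does not involve $y_0$.

Restrict to $|y_0|\le\varepsilon^{2/3}$ and $\max_{k\le n}|u_k|\le\varepsilon\log(1/\varepsilon)$. There the true increments are $u_k+O(\varepsilon^{4/3})$. So the integrand is $1+o(1)$ times the product of the normal densities of $u_1,\dots,u_n$.

The integral of this product over all $u_1,\dots,u_{n-1}$ is the density at 0 of a centered normal variable of variance $O(n\varepsilon^2)$. After normalization each $u_k$ is centered normal with variance at most $\varepsilon^2$, so the restriction removes only a fraction $o(1)$. The trace is thus at least $c\varepsilon^{-1/3}n^{-1/2}$, a contradiction. □

PROOF OF THEOREM 2. (i) The hyperbolic case follows from (U1), Proposition 1 and Theorem 1.

Let $f$ be Collet–Eckmann, so that the laps of $f^n$ have length at most $Ce^{-\chi n}$. Fix a small $\delta$, and suppose that $J\subset I$ and its first $n$ images have length at most $\delta$. By Lemma 1, at most $1+n/(a_0\log(1/\delta))$ of these intervals contain $0$. So $J$ meets at most $Ce^{\chi n/2}$ laps, and $|J|\le Ce^{-\chi n/2}$.

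If only $|f^n(J)|\le\delta$ is assumed, let $k$ be the last time with $|f^k(J)|>\delta$, if there is one. The preceding estimate bounds $n-k$, so $|f^n(J)|$ is bounded below. Hence no such $k$ exists once $|f^n(J)|$ is small enough. Since $f(S^1)\subset I$, the hypothesis of Proposition 1(a) follows. Theorem 1 and (U4) give $\nu(f)=p$.

(ii) By Lemma 6 we may now assume that all cycles are repelling and that $f$ is not Collet–Eckmann. Let $J_*$ be a restrictive interval of period $q$ about $0$. The point $f^q(0)$ is not in $\partial J_*$, since otherwise the critical orbit would land on a repelling cycle. The periodic endpoint of $J_*$ is repelling, so a slightly smaller symmetric interval is mapped by $f^q$ into its own interior. Its first $q$ images are disjoint, and enlarging them slightly gives intervals as in Lemma 5. Hence $\nu(f)\ge q$. If $f$ is infinitely renormalizable, then $\nu(f)=\infty$.

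(iii) Suppose that $\nu(f)\le p$. Lemma 5 applies with $q=p$, taking $A_0=I$ if $p=1$. It shows that the eigenvalues of modulus greater than $r$ are exactly $p$ numbers, one within $e^{-c/\varepsilon^2}$ of each $p$th root of unity. Let $n$ be a large multiple of $p$, and put $\varepsilon=r^{n/4}$. By (7),

$$\operatorname{Tr}(T^\varepsilon)^n=p+O(\varepsilon^3),\qquad\operatorname{Tr}(T^{\varepsilon/2})^n=p+O(\varepsilon^3). \tag{8}$$

Put $\delta=\varepsilon^{1/B_0}=e^{-\kappa n}$, and suppose that the hypothesis of Theorem 4 holds for a given $\tau$. Then (8) shows first that $t_n$ is bounded. Subtracting the two expansions gives $s_n=O(\varepsilon^{1/2})$. Since $s_n\ge c_0t_n$, we also have $t_n=O(\varepsilon^{1/2})$. The trace is then $o(1)$, which contradicts (8).

So the hypothesis of Theorem 4 fails for every small $\tau$ and all large multiples $n$ of $p$. By Theorem 5, $f$ is Collet–Eckmann, contrary to assumption. □

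## 6. The weak noise expansion of the trace.

This section proves Theorem 4. A *loop* is a sequence $(x_k)_{k\in\mathbb Z/n}$ whose increments $w_k=x_k-f(x_{k-1})$ satisfy $|w_k|\le\delta$. Its *multiplier* is $\Lambda=\prod_kf'(x_k)$. We take $\tau$ so small that loops stay at distance more than $\tau$ from $\partial I$. By hypothesis, no loop passes through $0$.

We first show that every loop is nondegenerate, with bounds polynomial in $\delta$. For this we need the following consequence of (U2).

**(U5)** *There are $m_0$ and $\delta_1>0$, depending on $\tau$, with this property. If a composition $G$ of $m$ maps $f+w_k$, $|w_k|\le\delta_1$, has no critical point inside an interval $J\subset I$ of length at least $\tau$, then $m<m_0$ and $|G(J)|\ge\delta_1$.*

Indeed, $J$ contains one of finitely many fixed intervals. Each of these has an image with $0$ in its interior, and this persists under small perturbations. This bounds $m$, and nonflatness then bounds $|G(J)|$ from below. We take $n$ so large that $n\ge m_0$ and $8\delta<\delta_1$.

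LEMMA 7. *Along every loop, any product of at most $n$ consecutive numbers $|f'(x_k)|$ is at least $\delta$. Moreover, $|\Lambda-1|\ge\delta$.*

PROOF. Let $G=g_m\circ\dots\circ g_1$ with $1\le m\le n$. By convexity of $|G'|^{-1/2}$, the lap containing $x_0$ has an endpoint $z$ such that $|G'|$ is nonincreasing from $x_0$ to $z$. Write $z_j$ for the image of $z$ at time $j$. Note that $|I|<7$.

Suppose that $|G'(x_0)|<\delta$. Then $|z_m-x_m|<7\delta$, so (U5) gives $|z_j-x_j|<\tau$ for all $j<m$. In particular $z\notin\partial I$, and therefore $z_j=0$ for some $j<m$. The sequence

$$z_j,\dots,z_{m-1},x_m,\dots,x_{j+n}$$

is an $8\delta$-pseudo-orbit of length $n$ from $0$ to $x_j\in[-\tau,\tau]$. This contradicts the hypothesis. As the starting index was arbitrary, the first assertion follows.

Now take $m=n$ and suppose that $|\Lambda-1|<\delta$. By (U5) we have $|z-x_0|<\tau$, so again $z_j=0$ for some $j<n$. If $\Lambda\le1$, let $y=x_0$. Otherwise let $y$ be a point between $x_0$ and $z$ where $G'(y)=1$. In both cases $|G(y)-y|\le7\delta$, and $0\le G'\le1$ between $y$ and $z$.

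Change $w_n$ by $y-G(y)$. The new composition fixes $y$ and maps $[y,z]$ monotonically into itself. So the cyclic composition of the $n$ maps starting at time $j$ maps $[y_j,0]$ monotonically into itself. By (U5), this interval is shorter than $\tau$. The orbit of $0$ again contradicts the hypothesis. □

PROOF OF THEOREM 4. *Step 1: parametrization of the loops.* Define $\Phi:I^n\to\mathbb R^n$ by $\Phi(x)_k=x_k-f(x_{k-1})$. Then $\det D\Phi=1-\Lambda$. Each entry of $(D\Phi)^{-1}$ equals $\Lambda/(1-\Lambda)$ divided by a product of at most $n$ consecutive $f'(x_k)$. By Lemma 7, $\|(D\Phi)^{-1}\|\le2n\delta^{-2}$ in the sup norm at every loop.

Over the cube $(-\delta,\delta)^n$, the map $\Phi$ is thus a proper local diffeomorphism. So the preimage of the cube consists of finitely many sheets $w\mapsto x(w)$, one through each fixed point of $f^n$. On each sheet put

$$W(w)=|1-\Lambda(x(w))|^{-1}.$$

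The first three derivatives of $x(w)$ are bounded by fixed powers of $n/\delta$, by implicit differentiation. The same holds for $\log|\Lambda|$, because $|f'(x_k)|\ge\delta$. The derivatives of $\log W$ with respect to $\log|\Lambda|$ are polynomials in $\Lambda/(\Lambda-1)$, whose modulus is at most $2/\delta$. Since $n\le1/\delta$, there is an absolute constant $B_0\ge2$ such that, as multilinear forms for the sup norm,

$$\|D^iW\|\le\delta^{-B_0/4}\,W\le\varepsilon^{-1/4}W,\qquad i=1,2,3. \tag{9}$$

*Step 2: expansion.* In the integral for the trace, the part where some increment exceeds $\varepsilon^{11/12}$ is $O(\varepsilon^3)$. To see this, bound the corresponding factor by $C\varepsilon^{-1}\exp(-\varepsilon^{-1/6}/2)$ and integrate out the others.

In the remaining part, change variables to $w$. It becomes the sum over the sheets of the Gaussian integrals of $W$ over the cube $|w|_\infty\le\varepsilon^{11/12}$. By (9), $W$ differs there from its quadratic Taylor polynomial by $O(\varepsilon^{5/2})W(0)$. This gives the stated expansion, with

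$$t_n=\sum_{\text{sheets}}W(0),\qquad s_n=\frac12\sum_{\text{sheets}}\ \sum_{k}\frac{\partial^2W}{\partial w_k^2}(0).$$

*Step 3: positivity.* Let only $w=w_k$ vary, and put $G=f^n$. Then $x=x_k$ solves $G(x)+w=x$, and $W=|G'(x)-1|^{-1}$. Since $dx/dw=-1/(G'-1)$, we obtain at $w=0$ the expression familiar from [6]:

$$\frac{W''}{W}=\frac{3(G'')^2}{(\Lambda-1)^4}-\frac{G'''}{(\Lambda-1)^3}.$$

Substituting $G'''=\Lambda\,SG+\frac32(G'')^2/\Lambda$ turns this into

$$\frac{W''}{W}=\Big(\frac{\Lambda}{\Lambda-1}\Big)^3\,\frac{-SG}{\Lambda^2}+\frac32\,\frac{(G'')^2}{(\Lambda-1)^4}\,\frac{\Lambda+1}{\Lambda}. \tag{10}$$

The cycle is repelling, so $\Lambda/(\Lambda-1)>1/2$ and $(\Lambda+1)/\Lambda>0$. The chain rule gives

$$SG(x)=\sum_{i<n}Sf(f^i(x))\,\big((f^i)'(x)\big)^2 .$$

All terms are negative. Keeping only the last one, we find $-SG/\Lambda^2\ge\inf_{I\setminus\{0\}}\big(-Sf/(f')^2\big)$. This infimum is positive, since $Sf\to-\infty$ at $0$. So (10) is bounded below by a positive constant depending only on $f$, and $s_n\ge c_0t_n$. □

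## 7. From returning pseudo-orbits to the Collet–Eckmann condition.

### 7.1. Proof of Theorem 5.

We assume the hypotheses of Theorem 5 and write $v_k=f^k(0)$. They show at first only that $D_k$ is large at some time $k\le n$. We convert this into a gain of derivative after every passage near $0$, and then into uniform expansion along cycles.

LEMMA 8. *There is $\gamma>0$ such that $\max_{k\le n}D_k\ge e^{\gamma n}$ for all large $n$.*

PROOF. Let $B_n=\max_{0\le j\le k\le n}D_k/D_j$. Suppose that $B_{n+p}\le e^{\kappa n/3}$ for a large multiple $n$ of $p$, and put $\delta=8e^{-\kappa n}$. For a $\delta$-pseudo-orbit starting at $0$, the distances $e_k=|x_k-v_k|$ satisfy

$$e_{k+1}\le|f'(v_k)|e_k+Ce_k^2+\delta .$$

Since $n^2B_{n+p}^2\delta=o(1)$, induction gives $e_k\le2kB_{n+p}\delta=o(1)$ for $k\le n+p$. The hypothesis of Theorem 5 then puts both $v_n$ and $v_{n+p}=f^p(v_n)$ in $[-2\tau,2\tau]$. This is impossible for small $\tau$, because $f^p(0)\ne0$.

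Hence $B_n\ge e^{\kappa n/4}$ for all large $n$. By (U3), $D_j\ge ce^{-\kappa j/8}$ for all $j$, and the lemma follows. □

The next proof begins with a binding argument in the manner of [4, 5].

LEMMA 9. *There are $\eta,A>0$ such that, whenever $d=|x|>0$ is small, some $k\le A\log(1/d)$ satisfies $|(f^k)'(x)|\ge d^{-\eta/2}$.*

PROOF. Put $L=\log(1/d)$, $A=(\ell+2)/\gamma$ and $J_i=f^i([0,x])$. The constant $\eta\le1/8$ will be chosen at the end. Let $k\ge1$ be the first index such that

$$|J_k|\ge d^{1-\eta}\qquad\text{or}\qquad|J_k|\ge|v_k|/L^2 .$$

By (3), for $1\le i\le\min(k,AL)$ the distortion of $f^{i-1}$ on $J_1$ is bounded. Therefore

$$|J_i|\asymp d^\ell D_{i-1}\asymp d\,|(f^i)'(x)| .$$

Lemma 8 now shows that $k\le AL$. If $|J_k|\ge d^{1-\eta}$, we are done. Otherwise

$$|v_k|\le L^2d^{1-\eta},\qquad d^\ell D_{i-1}\le Cd^{1-\eta}\ \ (i\le k),\qquad d^\ell D_{i-1}\le|v_i|\ \ (i<k). \tag{11}$$

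We show that (11) would keep the critical orbit nearly periodic for too long.

*Claim.* There is $B\ge1$, independent of $\eta$, such that for small $d$ the following holds. If $d^{-2\eta}\le t\le d^{-1/(8B)}$ and $|y|\le td$, then

$$|f^k(y)|\le t^Bd\qquad\text{and}\qquad|(f^i)'(y)|\le t^B\quad(i\le k).$$

To prove the claim, let $m_i$ be the supremum of $|f'|/|f'(v_i)|$ between $v_i$ and $f^i(y)$, and put $u_i=t^{\ell+1}m_1\cdots m_{i-1}$. Then, using (11) for the second inequality,

$$|f^i(y)-v_i|\le u_i\,d^\ell D_{i-1},\qquad|(f^i)'(y)|\le u_i\qquad(1\le i\le k).$$

Suppose that $i<k$ and $u_i\le d^{-1/8}$. If $|v_i|\ge d^{1/2}$, then (11) gives $m_i\le1+d^{1/8}$, and the product of all such factors is at most 2. By Lemma 1, the number of other indices is at most some $q$ depending only on $A$ and $a_0$. At those indices, (11) gives $m_i\le Cu_i^{\ell-1}$, so $u_{i+1}\le u_i^{\ell+1}$.

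With $B=2(\ell+1)^{q+1}+1$, induction now gives $u_i\le t^{B-1}\le d^{-1/8}$ for all $i\le k$. Finally,

$$|f^k(y)|\le L^2d^{1-\eta}+Ct^{B-1}d^{1-\eta}\le t^Bd .$$

This proves the claim.

Choose an integer $j$ with $j\gamma a_0/2\ge\ell+2$, and then $\eta$ with $2\eta B^j\le1/(8j)$. Apply the claim successively to $y=v_k,v_{2k},\dots,v_{jk}$, starting with $t=d^{-2\eta}$. Together with (11), this gives

$$D_n\le d^{-\ell-1}\qquad\text{for all }n\le jk .$$

On the other hand $|v_k|\le d^{1/2}$, so $k\ge a_0L/2$ by Lemma 1. Lemma 8 then gives $\max_{n\le jk}D_n\ge d^{-\ell-2}$, a contradiction. □

The last ingredient is due to Guckenheimer [9]. We include its short proof, which is where evenness matters.

LEMMA 10. *If $n\ge2$, $x\in I$ and $|f^n(x)|<|x|<|f^i(x)|$ for $0<i<n$, then $|(f^n)'(x)|>1$.*

PROOF. The set of such $x$ is open and contains no critical point of $f^n$. Let $y$ be an endpoint of one of its components. Since $|f(y)|\ge|y|$, we have $y\notin\partial I$. So $|f^j(y)|=|y|$ for some $1\le j\le n$. By evenness, $f(y)$ then lies on a cycle whose points all have modulus at least $|y|$. Hence $f^n(y)=\pm y$, and this point is fixed by $f^n$. It follows that $|(f^n)'(y)|>1$. Convexity of $|(f^n)'|^{-1/2}$ extends the inequality to the whole component. □

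PROOF OF THEOREM 5. Fix $d_1>0$ such that $|f(x)|>|x|$ on $[-d_1,d_1]$, and let $d_0<d_1$. Consider a piece of a cycle, of length $m\ge0$, that ends at its first entry into $(-d_0,d_0)$. Cut it at its first entry into $(-d_1,d_1)$, and at each later time when $|x|$ reaches a new minimum. Distinct points of a cycle have distinct moduli, so Lemma 10 applies between consecutive cuts. Together with (U2), this bounds the derivative along the piece below by a constant $c_2\in(0,1]$ that does not depend on $d_0$.

Now fix $d_0$ so small that Lemma 9 applies on $(-d_0,d_0)$ and $c_2d_0^{-\eta/4}\ge2$. Combining the bound $c_2$ with (U2) for $d_0$, we see that the derivative along such a piece is at least $\frac12c_2e^{\chi m}$ for some $\chi>0$.

Cycles that avoid $(-d_0,d_0)$ have exponents bounded below by (U2). For any other cycle, start at a point $x$ with $d=|x|<d_0$. Follow it for the $k$ steps given by Lemma 9, and then for $m\ge0$ steps until it is next in $(-d_0,d_0)$. The derivative over these $k+m$ steps is at least

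$$d^{-\eta/4}e^{\chi m}\ge e^{\eta k/(4A)+\chi m}.$$

Repeating this shows that the exponent of the cycle is at least $\min(\eta/(4A),\chi)$. By (U3), $f$ is Collet–Eckmann. □

### 7.2. Notes on the general case.

We close with the limits of these results.

- Theorem 1 concerns an annulus next to the unit circle. It makes no claim about smaller eigenvalues.
- In Theorem 2(iii), an extra eigenvalue approaches the unit circle along a sequence of noise levels. We have not shown that this happens along every sequence, or that $\nu(f)=\infty$.
- The converse remains open for general multimodal maps. There one critical orbit may expand slowly while another expands quickly, and the second can produce loops to which the expansion of Section 6 does not apply.
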